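\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title[Mixing time for colorings of sparse random graphs]{Order of the mixing time and role of the maximal degree for colorings of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a power of $\log n$, the mixing time of the Glauber dynamics for proper $q$-colorings of the random graph $G(n,d/n)$, when $d$ is large and $q\ge(1+\eps)d$. It is $n(\frac{q-1}{q-2})^{\Delta}$, where $\Delta$ is the maximal degree. In particular it is $n^{1+(\kappa+o(1))/\log\log n}$ with $\kappa=\log\frac{q-1}{q-2}$, so that the lower bound $n^{1+\Omega(1/\log\log n)}$ of Mossel and Sly has the correct form. The proof rests on a perturbative study of the tree recursion around the vertices of high degree. It also gives a factorization of the entropy over blocks of polylogarithmic size.
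\end{abstract}

\maketitle

\section{Introduction}

We find the order of the mixing time of the Glauber dynamics for the colorings of a sparse random graph. Let $G$ be the Erd\H os--R\'enyi graph $G(n,d/n)$ with $d$ fixed, and let $\mu$ be the uniform measure on its proper $q$-colorings. At each step the dynamics picks a uniform vertex and gives it a uniform color among those absent from its neighborhood.

The number of colors is compared with the average degree $d$, while the maximal degree $\Delta$ is of order $\log n/\log\log n$. A vertex of degree $m\gg q$ is almost frozen, since it can move only when a second color is absent from its neighborhood. On a star this has probability of order $(\frac{q-2}{q-1})^m$. Mossel and Sly \cite{MS10} pointed out that such vertices force the mixing time to be at least $n^{1+\Omega(1/\log\log n)}$. The question is whether they are the only obstruction.

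Upper bounds have a long history. After the work of Dyer, Flaxman, Frieze and Vigoda \cite{DFFV} on a block dynamics, polynomial mixing was proved in \cite{MS10} for a constant number of colors, and by Efthymiou \cite{E14} for $q>\frac{11}2d$. Efthymiou, Hayes, \v Stefankovi\v c and Vigoda \cite{EHSV} obtained the bound $O(n^{2+1/\log d})$ for $q\ge(1.763\ldots+\eps)d$ and large $d$. Recently, Li and Yang \cite{LY} and Schiller \cite{Sch} proved rapid mixing for $q\ge(1+\eps)d$, which is asymptotically the uniqueness threshold, and Galanis and Zhang \cite{GZ} gave a sampling algorithm for $q\ge d/\log d$. For two-spin systems, bounds of the form $n^{1+O(1/\log\log n)}$ are known for the Ising model \cite{MS13} and for the hard-core model \cite{EF}.

Our main result is that, for large $d$ and $q\ge(1+\eps)d$, the mixing time is
$$
n\Big(\frac{q-1}{q-2}\Big)^{\Delta}(\log n)^{O(1)}.
$$
The range of $q$ is that of \cite{LY,Sch}. What is new is the matching of the upper and lower bounds. To our knowledge, even the constant in front of $1/\log\log n$ in the exponent had not been identified for any $q$ and any $d>1$. We do not treat small $d$, or $q$ below $(1+\eps)d$.

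Two difficulties have to be overcome. As in \cite{DFFV,MS10,E14,EHSV}, we hide the vertices of high degree inside blocks. The blocks must be deep enough for the neighbors of such a vertex to have almost uniform colors under every boundary condition. They must also be small, whereas the bound on their size in \cite{EHSV} is a power of $n$. We obtain blocks of polylogarithmic size by tying their depth to the local growth of balls. Secondly, a block may contain many slow vertices, and the usual recursive estimates multiply their costs. We show that only the largest cost is paid.

The main tool is the linear response of the tree recursion to a perturbation of the weights at single sites. At vertices of low degree we use the weighted $\ell^2$ contraction of Chen, Liu, Mani and Moitra \cite{CLMM}, and we combine it with an $\ell^1$ contraction near vertices of high degree. The passage from trees to $G$ adapts the local coupling of \cite{CLMM}. We then use the entropy factorization theorem of Chen, Liu and Vigoda \cite{CLV}, together with their argument that a sparse random set of vertices has small components. The recursive splitting of trees is in the spirit of Lucier and Molloy \cite{LM}.

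The article is organized as follows. Section 2 contains the notations and the statements. In Section 3 we prove deterministic estimates for trees and unicyclic graphs, and in Section 4 we describe the regions of high degree of $G(n,d/n)$. Theorem \ref{t1}, on the factorization over blocks, is proved in Section 5, and Theorem \ref{t2}, on the relaxation inside a block, in Section 6. The main result, Theorem \ref{t3}, is deduced in Section 7. The general functional inequalities that we use are collected in Appendix A.

\section{Notations and results}

Fix $\eps\in(0,1]$, a real number $d\ge d_0(\eps)$ and an integer $q\ge(1+\eps)d$. The threshold $d_0$ will be increased finitely many times and does not depend on $q$. We let $n\to\infty$ with $d$ and $q$ fixed, and \emph{with high probability} refers to the choice of $G$. The symbols $\deg$, $\dist$ and $B(u,j)$ always denote degrees, distances and closed balls in $G$, whose vertex set is $V$. Put
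$$
\Delta:=\max_v\deg v,\qquad L:=\log\log n,\qquad \kappa:=\log\frac{q-1}{q-2}.
$$
We write $\mu[f]$ for the expectation of $f$, and $\Ent f:=\mu[f\log f]-\mu[f]\log\mu[f]$ for $f\ge0$. For $A\subset V$, $\Var_Af$ and $\Ent_Af$ are the variance and the entropy of $f$ given the colors outside $A$. The mixing time $t_{\rm mix}$ is the first step at which the total variation distance to $\mu$ is at most $1/4$ from every initial coloring. The relaxation time $t_{\rm rel}$ is the inverse of the spectral gap.

To define the blocks we need the constants
$$
D_-:=(1+\tfrac\eps4)d,\quad D:=(1+\tfrac\eps2)d,\quad D_+:=(1+\tfrac{3\eps}4)d,\quad r_0:=\lceil\log^2d\rceil .
$$
A vertex is \emph{high} if its degree exceeds $D$, and \emph{low} otherwise. Let $r(u)$ be the largest $j$ such that $|B(u,j)|>D^j$, with $r(u):=0$ if there is none. We call $u$ a \emph{seed} if $r(u)\ge1$, and we call $\rho(u):=r(u)+3r_0$ its \emph{radius}. Every high vertex is a seed. Define
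$$
Z:=\bigcup_{u\text{ seed}}B(u,r(u)+r_0),\qquad U:=\bigcup_{u\text{ seed}}B(u,\rho(u)),\qquad S:=V\setminus U .
$$
The vertices of $S$ and their neighbors are at distance more than $r_0$ from $Z$, and in particular they are low. The connected components of the induced graph $G[U]$ are called \emph{clusters}. The \emph{blocks} are the clusters and the singletons of $S$.

Our first result shows that there is no slow mode once the blocks are updated as a whole.

\begin{theorem}\label{t1}
With high probability $G$ is $q$-colorable, every block has at most $(\log n)^C$ vertices and at most one cycle, and for all $f\ge0$
$$
\Ent f\le(\log n)^C\sum_{B\text{ block}}\mu[\Ent_Bf].
$$
\end{theorem}

The second result bounds the time needed to relax inside a block.

\begin{theorem}\label{t2}
With high probability, for every block $B$ and every $f$,
$$
\Var_Bf\le e^{\kappa\Delta}(\log n)^C\sum_{v\in B}\mu\big[\Var_vf\,\big|\,\sigma_{V\setminus B}\big].
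$$
\end{theorem}

Together they give our main result.

\begin{theorem}\label{t3}
For every $\eps\in(0,1]$ there is $d_0$ such that, for $d\ge d_0$ and $q\ge(1+\eps)d$, there is $C=C(\eps,d,q)$ for which the following holds with high probability. The Glauber dynamics on the proper $q$-colorings of $G(n,d/n)$ is irreducible, and both $t=t_{\rm mix}$ and $t=t_{\rm rel}$ satisfy
$$
\frac nC\Big(\frac{q-1}{q-2}\Big)^{\Delta}\le t\le n(\log n)^C\Big(\frac{q-1}{q-2}\Big)^{\Delta}.
$$
\end{theorem}

Since $\Delta=(1+o(1))\log n/L$, the exponent is explicit.

\begin{corollary}\label{c1}
Under the assumptions of Theorem \ref{t3}, with high probability
$$
t_{\rm mix}=n^{1+(\kappa+o(1))/\log\log n}.
$$
\end{corollary}

The letter $C$ stands for a finite constant which may depend on $\eps,d,q$ and may change from line to line. The letters $a,b,c$ denote colors, and $\osc h:=\max h-\min h$. We also set
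$$
\gamma:=1-\frac{\eps}{10},\qquad p_*:=\frac5{\eps d},\qquad R:=\Big\lceil\frac{\log n}{\sqrt d}\Big\rceil .
$$

\section{Single-site perturbations on trees}

The results of this section are deterministic and hold for every finite graph $G$. We state them in subsection 3.1, study the linearized tree recursion in subsection 3.2, and prove them in subsection 3.3.

\subsection{Marginals and decay of correlations}
A \emph{weighted subgraph} is a subgraph $H$ of $G$ with weights $w_v:[q]\to[0,1]$ at its vertices. It carries the probability measure proportional to $\prod_vw_v(\sigma_v)$ on the proper colorings $\sigma$ of $H$. We call it \emph{clean} if, for every $v\in H$,
$$
\sum_c(1-w_v(c))\le\deg v-\deg_Hv,\qquad\text{and}\qquad w_v\equiv1\ \text{ if }\dist(v,Z)\le r_0 .
$$
Conditioning $\mu$ on the colors of a subset of $S$ produces a clean weighted subgraph. Cleanness is preserved by passing to subgraphs and by convex combinations of weights. We say that $H$ has \emph{at most $k$ defects} if it is obtained from a clean weighted subgraph by replacing at most $k$ of the numbers $w_v(c)$ by zero. Conditioning on $\sigma_x=a$ amounts to deleting $x$ and creating a defect at each of its neighbors.

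If $H$ has at most $10$ defects and $v$ is low, then given the colors of all other vertices, $v$ has color $c$ with probability at most
\begin{equation}\label{low}
\frac{w_v(c)}{q-D-10}\le\frac{5w_v(c)}{\eps q}\le p_* .
\end{equation}
Hence the seminorm defined by
$$
\|h\|_v^2:=\frac5{\eps q}\sum_cw_v(c)h(c)^2
$$
dominates the $L^2$ norm of $h(\sigma_v)$. Note that $\|h\|_v\le\sqrt{5/\eps}\,\max|h|$.

In a rooted weighted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants, and let $p_v$ be the law of $\sigma_v$ under the measure of $T_v$.

\begin{theorem}\label{t4}
The following statements hold.
\begin{itemize}
\item[(i)] If $H$ has at most one cycle and at most $8$ defects, then its measure is well defined, and every vertex takes every color with probability at most $p_*$.
\item[(ii)] If $T$ is a clean tree whose root lies in $Z$, then, summing over the children $i$ of the root,
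$$
\sum_i\max_c|p_i(c)-1/q|\le1 .
$$
\item[(iii)] Let $H$ be clean with at most one cycle. Let $u\in H\setminus Z$, $A\subset H\setminus(Z\cup\{u\})$, and $f=\sum_{v\in A}h_v(\sigma_v)$ with $\|h_v\|_v\le1$. Then for every $g:[q]\to[-1,1]$,
$$
|\Cov(g(\sigma_u),f)|\le C\gamma^{\dist(u,A)} .
$$
\end{itemize}
\end{theorem}

\subsection{The linearized recursion}
In a rooted tree, with $i$ running over the children of $v$,
$$
p_v(c)=\frac{w_v(c)}{N_v}\prod_i(1-p_i(c)),
$$
where $N_v$ is a normalizing constant. Given $f=\sum_vh_v(\sigma_v)$, define recursively
\begin{equation}\label{lin}
\xi_v:=h_v-\sum_i\alpha_i-\text{const},\qquad \alpha_v:=\frac{p_v\,\xi_v}{1-p_v},
\end{equation}
where the constant makes $\xi_v$ centered under $p_v$. Let $f_v$ be the part of $f$ carried by $T_v$, and let $E_v$ be the expectation in $T_v$. Given $\sigma_v=c$, the subtrees $T_i$ are independent and conditioned on $\sigma_i\ne c$. By induction, therefore,
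\begin{equation}\label{meaning}
\xi_v(c)=E_v[f_v\,|\,\sigma_v=c]-E_vf_v,\qquad -\alpha_v(c)=E_v[f_v\,|\,\sigma_v\neq c]-E_vf_v,
\end{equation}
the first identity being understood for $p_v(c)>0$.

We call the rooted tree \emph{regular} if $p_v\le1/(D_++1)$ for every non-root vertex $v\in Z$. By \eqref{low}, a regular tree with at most $10$ defects has $p_v\le p_*$ at all non-root vertices.

\begin{lemma}\label{contr}
Let $T$ be a regular tree with at most $10$ defects, and let $j\ge1$. Assume that $\|h_v\|_v\le1$ for all $v$, and that $h_v=0$ unless $v\notin Z$ and $v$ has depth at least $j$. Then, summing over the children of the root,
$$
\sum_i\osc\alpha_i\le\frac{20D}\eps\,\gamma^j .
$$
\end{lemma}

\begin{proof}
By linearity it is enough to prove the bound $2D\gamma^j$ when $h_v=0$ unless $v$ has depth exactly $j$. Put $F_v:=\|\xi_v\|_{L^2(p_v)}$ and $A_v:=\osc\alpha_v$. Both vanish at depths larger than $j$. For a non-root vertex $v$,
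\begin{equation}\label{AF}
A_v\le\frac{2\sqrt{p_*}}{1-p_*}F_v\le F_v,\qquad\text{and}\qquad A_v\le\frac1{D_+}\sum_iA_i\ \text{ if }v\in Z .
\end{equation}
The second bound holds because $h_v=0$, $p_v/(1-p_v)\le1/D_+$ and $\min\xi_v\le0\le\max\xi_v$. We show by induction on $l$ that $F_v\le\gamma^l$ at depth $j-l$. This is clear for $l=0$, so let $l\ge1$, in which case $h_v=0$.

\smallskip\noindent\emph{Step 1.} Suppose that $v$ is low, with $k$ children. Let $y_c:=-\sum_i\log(1-p_i(c))$, so that $y_c\ge\sum_ip_i(c)$. By the Cauchy--Schwarz inequality and $p_v(c)y_c\le y_ce^{-y_c}/N_v\le1/(eN_v)$,
$$
F_v^2\le\sum_cp_v(c)\Big(\sum_i\alpha_i(c)\Big)^2
\le\sum_c\frac{p_v(c)y_c}{(1-p_*)^2}\sum_ip_i(c)\xi_i(c)^2
\le\frac{k\max_iF_i^2}{(1-p_*)^2eN_v}.
$$
Let $W:=\sum_cw_v(c)$ and $x:=k/W$. Since $W\ge q-D-10+k$ and $k\le D$, we have $x\le D/(q-10)\le1-\eps/5$. As $\sum_cy_c\le k/(1-p_*)$, Jensen's inequality gives $N_v\ge We^{-x/(1-p_*)}$. Hence, for large $d$,
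$$
F_v^2\le\frac{x\,e^{x/(1-p_*)-1}}{(1-p_*)^2}\max_iF_i^2\le(1-\eps/5)\max_iF_i^2\le\gamma^{2l}.
$$

\smallskip\noindent\emph{Step 2.} Suppose that $v$ is high, and hence a seed. We iterate the second inequality of \eqref{AF} downwards from the children of $v$, and stop along each path at the first vertex $z\notin Z$. Such a vertex lies $s>r(v)+r_0$ levels below $v$. For each $s$ there are at most $|B(v,s)|\le D^s$ of them, and each has $A_z\le\gamma^{l-s}$. Since $D/(\gamma D_+)\le1-\eps/25$, we get for large $d$
$$
F_v\le\sum_iA_i\le\sum_{s>r_0}D^sD_+^{1-s}\gamma^{l-s}\le\frac{25D_+}{\eps}\Big(1-\frac\eps{25}\Big)^{r_0}\gamma^l\le\gamma^l .
$$
This completes the induction. At a high root the last display gives $\sum_iA_i\le\gamma^j$. At a low root, $\sum_iA_i\le D\gamma^{j-1}\le2D\gamma^j$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
\emph{Part (ii).} We prove, by induction on the number of vertices, that a clean tree rooted at $o\in Z$ satisfies
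\begin{equation}\label{unif}
\sum_i\osc\log(1-p_i)\le\frac\eps{100},\qquad\text{and hence}\qquad p_o\le\frac{e^{\eps/100}}q .
\end{equation}
For $t\in[0,1]$ the weights $w^t:=1-t+tw$ are clean. By the induction hypothesis, applied to proper subtrees, they make $T$ regular. In particular all the normalizing constants are positive. For $t<1$ take $h_v:=(w_v-1)/w_v^t$. Then \eqref{meaning} gives $\frac d{dt}\log(1-p_i)=-\alpha_i$. Moreover $\|h_v\|_v^2\le5/(\eps(1-t))$, and $h_v=0$ when $\dist(v,Z)\le r_0$. All the $p_i$ are uniform at $t=0$. Thus, by Lemma \ref{contr}, the sum in \eqref{unif} is at most
$$
\frac{20D}\eps\,\gamma^{r_0}\int_0^1\sqrt{\frac5{\eps(1-t)}}\,dt,
$$
which is at most $\eps/100$ for large $d$. This proves \eqref{unif}. Part (ii) follows because $\max_c|p_i(c)-1/q|\le\osc p_i\le\osc\log(1-p_i)$.

\smallskip\noindent\emph{Part (i).} By \eqref{low} and \eqref{unif}, all marginals in a clean tree are at most $p_*$. Creating at most $10$ defects therefore conditions on an event of probability at least $1-10p_*$. After this, the marginals at vertices of $Z$ are at most
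$$
\frac{e^{\eps/100}}{q(1-10p_*)}\le\frac1{D_++1}.
$$
So every tree with at most $10$ defects has marginals at most $p_*$. Applying the same bound to its subtrees, we see that it is regular for every choice of the root. If $H$ has a cycle, condition on the color of a vertex of the cycle other than the vertex under study. Each component of what remains is a tree with at most $10$ defects, and (i) follows.

\smallskip\noindent\emph{Part (iii).} We may assume that $H$ is connected. For $o\in H$ let
$$
I_o(f):=\max_{a,b}\big|E[f-h_o(\sigma_o)\,|\,\sigma_o=a]-E[f-h_o(\sigma_o)\,|\,\sigma_o=b]\big|,
$$
where $h_o:=0$ for $o\notin A$. Distances in a subgraph are at least distances in $G$. So \eqref{meaning} and Lemma \ref{contr} give, in any tree with at most $10$ defects,
\begin{equation}\label{infl}
I_o(f)\le C\gamma^{\dist(o,A)} .
\end{equation}

The bound \eqref{infl} also holds when $H$ has a cycle passing through $o$. Let $y,y'$ be the neighbors of $o$ on the cycle. We change the forbidden color from $a$ to $b$ first at all neighbors of $o$ except $y'$, and then at $y'$. The first change compares $\sigma_o=a$ with $\sigma_o=b$ in the tree $H-oy'$ with the defect $w_{y'}(a)=0$. The second makes the same comparison in the tree formed by the edge $oy'$ and the component of $H-o$ containing $y'$, with the defect $w_y(b)=0$.

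Since $|\Cov(g(\sigma_u),f)|\le I_u(f)$, we are done unless $H$ has a cycle which avoids $u$. In that case take $x$ on the cycle and write
$$
\Cov(g,f)=E\Cov(g,f\,|\,\sigma_x)+\Cov\big(E[g|\sigma_x],E[f|\sigma_x]\big).
$$
The first term is at most $C\gamma^{\dist(u,A)}$ in absolute value, by \eqref{infl} in the component of $u$ in $H-x$. The second is bounded by
$$
I_x(g)\big(I_x(f)+\|h_x\|_x\big)\le C\gamma^{\dist(x,u)}\gamma^{\dist(x,A)}\le C\gamma^{\dist(u,A)}.\qquad\qed
$$

\section{High degree statistics of the random graph}

We now describe the clusters of $G(n,d/n)$. By the \emph{total degree} of a set we mean the sum of the degrees in $G$ of its vertices.

\begin{lemma}\label{rg}
With high probability the following statements hold.
\begin{itemize}
\item[(i)] We have $\Delta=(1+o(1))\log n/L$, some component of $G$ has at least $n/2$ vertices, and every ball of radius $\log n/(10\log d)$ contains at most one cycle.
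\item[(ii)] No two distinct vertices at distance at most $R$ have degrees larger than $0.9\Delta$ and $\Delta/2$ respectively.
\item[(iii)] For all $u$ and $j$, $|B(u,j)|\le CD_-^j\log n$.
\item[(iv)] Let $\lambda:=\eps/10$. For every connected set $A$ with $|A|\le n^{1/3}$ and every $W\subset A$,
$$
\lambda\sum_{v\in W}\deg v-d(e^\lambda-1)|W|\le2\log n+3|A|\log d .
$$
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Part (i).} The first two statements are classical \cite{Bol}. A ball of radius $j$ with two cycles contains a path on $s\le4j+1$ vertices with two extra edges, one at each endpoint. The expected number of these is at most $s^2d^{s+1}/n$, and the sum over $s$ tends to zero.

\emph{Part (ii).} A binomial variable with parameters $n$ and $d/n$ exceeds $x\log n/L$ with probability $n^{-x+o(1)}$. Summing over the shortest path joining the two vertices, the probability in question is at most $o(1)+nRd^R\,n^{-1.38+o(1)}$, which tends to zero for large $d$.

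\emph{Part (iii).} The size of the sphere of radius $j$ around $u$ is dominated by the generation size $X_j$ of a branching process with this binomial offspring law. Choose $t_0>0$ with $d(e^t-1)\le D_-t$ for $t\le t_0$. Then $Ee^{tX_{j+1}}\le Ee^{D_-tX_j}$ for such $t$, so that $E\exp(t_0X_j/D_-^j)\le e^{t_0}$. Markov's inequality and a union bound over $u$ and $j\le n$ give the claim.

\emph{Part (iv).} Fix $W\subset A$ with $|A|=s$. We sum over the spanning trees of $A$, and treat separately the edges of the tree, the other pairs inside $A$, and the pairs leaving $A$. This gives
$$
E\Big[e^{\lambda\sum_W\deg v};\ A\text{ connected}\Big]\le s^{s-2}\Big(\frac dn\Big)^{s-1}e^{2\lambda s}\cdot e^{s^2de^{2\lambda}/n}\cdot e^{d(e^\lambda-1)|W|}.
$$
There are at most $(2en/s)^s$ choices of $(A,W)$. By Markov's inequality, (iv) fails with probability at most $\sum_s2nd^{2s}/(n^2d^{3s})=o(1)$.
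\end{proof}

For the rest of the article we assume that the conclusions of Lemma \ref{rg} hold and that $n$ is large.

\begin{proposition}\label{clus}
There is a constant $K$ such that every cluster satisfies the following.
\begin{itemize}
\item[(i)] It has diameter at most $R$ and at most one cycle.
\item[(ii)] Each of its subtrees with at most $k\le\log^2n$ leaves has total degree at most $K(\log n+kL)$.
\item[(iii)] It has at most $N:=(\log n)^K$ vertices.
\end{itemize}
\end{proposition}

\begin{proof}
By part (iii) of Lemma \ref{rg}, all radii are bounded by an integer $\rho_*$ with $7\le\rho_*\le CL$, and balls of radius $O(L)$ have $(\log n)^{O(1)}$ vertices. Call two seeds $u,u'$ \emph{linked} if $\dist(u,u')\le\rho(u)+\rho(u')+1$. The clusters correspond to the components of the graph of links. A geodesic between two linked seeds stays inside their cluster.

\smallskip\noindent\emph{Step 1.} Let $u$ be a seed, and choose $i\in[0,r(u)]$ maximizing $|B(u,i)|/D_-^i$. The maximum is larger than $(D/D_-)^{r(u)}\ge(1+\eps/5)^{r(u)}$, so $i\ge1$. Put $W_u:=B(u,i-1)$. The total degree $s_u$ of $W_u$ satisfies
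$$
s_u\ge|B(u,i)|-1\ge(D_--1)\max\big\{|W_u|,(1+\eps/5)^{r(u)}\big\}.
$$
For large $d$ it follows that
$$
\lambda s_u-d(e^\lambda-1)|W_u|\ge\frac{\eps^2}{100}s_u\ge d^{0.9}\big(|W_u|+\rho(u)\big).
$$
Now let $A_0$ be a connected set with at most $\log^4n$ vertices, which contains pairwise unlinked seeds of total radius $\Lambda$. Their sets $W_u$ are disjoint. Part (iv) of Lemma \ref{rg}, with $W=\bigcup W_u$ and $A=A_0\cup W$, gives
\begin{equation}\label{energy}
d^{0.9}\Lambda\le2\log n+3|A_0|\log d .
\end{equation}

\smallskip\noindent\emph{Step 2.} Consider an induced path in the graph of links, of total radius $\Lambda'\le\log n$. Joining consecutive seeds by geodesics gives a connected set of at most $3\Lambda'$ vertices. The seeds in even positions, or those in odd positions, have total radius at least $\Lambda'/2$ and are pairwise unlinked. By \eqref{energy}, $\Lambda'\le6\log n/d^{0.9}$. Since $\rho_*=o(\log n)$, passing to an initial segment shows that this bound holds for every induced path. Hence every cluster has diameter at most $18\log n/d^{0.9}\le R$. With part (i) of Lemma \ref{rg}, this proves (i).

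\smallskip\noindent\emph{Step 3.} We claim that any $k\le\log^2n$ vertices $z_1,\dots,z_k$ of a cluster lie in a connected subset $A_0$ of that cluster with
\begin{equation}\label{steiner}
|A_0|\le6\log n+6k\rho_* .
\end{equation}
Choose seeds $u_i$ with $z_i\in B(u_i,\rho(u_i))$. Start from the family $\{u_1\}$, and for $i=2,\dots,k$ add a shortest path of links from $u_i$ to the current family. At each stage, only the last new seed is linked to an earlier one. After removing at most $k$ seeds, the final family $\mathcal F$ therefore induces a disjoint union of paths. So $\mathcal F$ contains pairwise unlinked seeds whose total radius $\Lambda$ satisfies $\sum_{\mathcal F}\rho\le2\Lambda+k\rho_*$.

Let $A_0$ be the union of geodesics along the links used in the construction, and of geodesics from $u_i$ to $z_i$. Then
$$
|A_0|\le3\sum_{\mathcal F}\rho+2k\rho_*\le6\Lambda+5k\rho_* ,
$$
and $|A_0|\le\log^4n$ by Step 2. For large $d$, \eqref{energy} yields $\Lambda\le\log n+k\rho_*/6$, which proves \eqref{steiner}.

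\smallskip\noindent\emph{Step 4.} Apply Step 3 to the leaves of a subtree. An inner vertex of the subtree either lies on the cycle of the cluster, which has length at most $2R+1$, or separates two leaves and so belongs to $A_0$. Thus the subtree has at most $C(\log n+kL)$ vertices. Part (iv) of Lemma \ref{rg}, with $W=A$ equal to its vertex set, proves (ii).

Finally, a connected set containing $k\ge2$ vertices at mutual distances larger than $14\rho_*$ has at least $7k\rho_*$ vertices. By \eqref{steiner} a cluster cannot contain $\lceil\log n\rceil$ such vertices. It is therefore covered by at most $\log n$ balls of radius $14\rho_*$, which proves (iii).
\end{proof}

\section{Factorization of the entropy over blocks}

Here we prove Theorem \ref{t1}. We first check the assumptions of Theorem \ref{clv} of Appendix A for the marginal $\nu$ of $\mu$ on $S$.

\subsection{Pinnings}
A \emph{pinning} $\omega$ is a proper coloring of a subset of $S$. Every pinning extends to a proper coloring of $G$. Indeed, first color the rest of $S$ greedily. Then color each cluster in an order in which every vertex has at most two earlier neighbors in the cluster. A low vertex always finds a color, and a high vertex has no neighbor in $S$. In particular $G$ is $q$-colorable, and the support of $\nu$ is the set of proper colorings of $G[S]$. Since $q\ge D+2$, this set remains connected by single-site changes under every pinning.

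Write $\mu^\omega$ for the conditioned measure. Let $u\in S$ be unpinned, and call a color \emph{available} at $u$ if no pinned neighbor uses it. The neighbors of $u$ are low, so each of them takes a given color with conditional probability at most $1/(q-D)$, whatever the other colors are. Hence, for an available color $b$,
\begin{equation}\label{avail}
\mu^\omega(\text{no neighbor of $u$ has color }b)\ge\beta:=\Big(1-\frac1{q-D}\Big)^{D},
\end{equation}
and $\mu^\omega(\sigma_u=b)\ge\beta/q$.

\subsection{Bounded total influence}
Let $\mu^{\omega,a}$ denote $\mu^\omega$ conditioned on $\sigma_u=a$.

\begin{proposition}\label{si}
For every pinning $\omega$, every unpinned $u\in S$, all available colors $a,b$ and every $f=\sum_{v\in S}h_v(\sigma_v)$ with $|h_v|\le1$,
$$
|\mu^{\omega,a}[f]-\mu^{\omega,b}[f]|\le C .
$$
\end{proposition}

\begin{proof}
Let $I<\infty$ be the supremum of the left-hand side over all these choices, and fix $u$. For $r\ge R$, let $H_r$ be the union of $B(u,r)$ and of the clusters meeting $B(u,r+1)$, and let $\Gamma_r$ be its outer vertex boundary. Then $\Gamma_r\subset S$, and the vertices of $\Gamma_r$ are at distance between $r+1$ and $3r$ from $u$. Put $R':=\lceil\log n/d^{1/3}\rceil$. By Lemma \ref{rg}, $H_R$ and $H_{R'}$ contain at most one cycle.

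\smallskip\noindent\emph{Step 1.} Suppose that $\omega$ pins all of $\Gamma_R$. The unpinned part of $H_R$ is then a clean weighted subgraph, independent of the outside. We apply part (iii) of Theorem \ref{t4} with $g$ the indicator of a color, and use $\mu^\omega(\sigma_u=a)\ge\beta/q$. This bounds the left-hand side by a constant $C_1$.

\smallskip\noindent\emph{Step 2.} We claim that there is $\delta>0$ such that, for every $\omega$, the marginals at the vertices of $\Gamma_R$ satisfy
\begin{equation}\label{sphere}
\sum_{z\in\Gamma_R}\|\mu_z^{\omega,a}-\mu_z^{\omega,b}\|_{TV}\le n^{-\delta}.
\end{equation}
It is enough to bound $\mu^{\omega,a}[f]-\mu^{\omega,b}[f]$ when $f$ is a sum over the unpinned vertices of $\Gamma_R$. Let $\omega',\omega''$ be two pinnings obtained by extending $\omega$ to $\Gamma_{R'}$. As in Step 1,
$$
|\mu^{\omega',a}[f]-\mu^{\omega',b}[f]|\le C\gamma^R .
$$
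The measures $\mu^{\omega',a}$ and $\mu^{\omega'',a}$ correspond to clean weights $w',w''$ on the same subgraph of $H_{R'}$. These weights differ only at neighbors of $\Gamma_{R'}$. Along $w^t:=(1-t)w'+tw''$, the derivative of the mean of $h_z(\sigma_z)$ is its covariance with $\sum_v\varphi_v(\sigma_v)$, where $\varphi_v:=(w_v''-w_v')/w_v^t$ and $0/0:=0$. We have $\|\varphi_v\|_v^2\le5/(\eps\min\{t,1-t\})$. Integrating the bound of part (iii) of Theorem \ref{t4} over $t$, we get
$$
|\mu^{\omega',a}[f]-\mu^{\omega'',a}[f]|\le C|\Gamma_R|\gamma^{R'-3R}\le C(D/\gamma)^{3R}\gamma^{R'}\log n .
$$
For large $d$ this is at most a negative power of $n$, and the same holds with $b$ in place of $a$. Since $\mu^{\omega,a}$ and $\mu^{\omega,b}$ are mixtures over $\omega''$, \eqref{sphere} follows.

\smallskip\noindent\emph{Step 3.} Let $I_l$ be the supremum of the left-hand side, for this $u$, over the pinnings which leave exactly $l$ vertices of $\Gamma_R$ unpinned. If $l\ge1$, then by \eqref{sphere} one of them, say $z$, has $\|\mu_z^{\omega,a}-\mu_z^{\omega,b}\|_{TV}\le n^{-\delta}/l$. As $z$ is not adjacent to $u$, the two marginals have the same support. Writing $\omega_c$ for the extension of $\omega$ by $\sigma_z=c$,
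\begin{align*}
\mu^{\omega,a}[f]-\mu^{\omega,b}[f]={}&\sum_c\mu_z^{\omega,a}(c)\big(\mu^{\omega_c,a}[f]-\mu^{\omega_c,b}[f]\big)\\
&+\sum_c\big(\mu_z^{\omega,a}(c)-\mu_z^{\omega,b}(c)\big)\mu^{\omega_c,b}[f].
\end{align*}
The oscillation of $c\mapsto\mu^{\omega_c,b}[f]$ is at most $I$, so $I_l\le I_{l-1}+n^{-\delta}I/l$. Summing over $l$ and taking the supremum over $u$ gives $I\le C_1+n^{-\delta}(1+\log n)I$. Thus $I\le2C_1$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
It remains to prove the inequality. By Proposition \ref{si}, the influence matrices of $\nu$ have absolute row sums at most $C$. Put $N':=D^2N$ and $\theta:=\beta/(8eN')$. The largest component of $G$ is covered by $S$ and at most $D|S|$ clusters, so $|S|\ge n/(4DN)$. Theorem \ref{clv} therefore applies to $\nu$.

Let $Y$ be a uniform subset of $S$ of size $\lceil\theta|S|\rceil$, and let $\bar f:=\mu[f|\sigma_S]$. The chain rule gives
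$$
\Ent f=\mu[\Ent_Uf]+\Ent_\nu\bar f,\qquad \mu[\Ent_{U\cup Y}f]=\mu[\Ent_Uf]+\nu[\Ent_Y\bar f].
$$
Applying Theorem \ref{clv} to $\bar f$, we obtain
\begin{equation}\label{ubf}
\Ent f\le(\log n)^C\,E_Y\,\mu[\Ent_{U\cup Y}f].
\end{equation}

Given the colors on $S\setminus Y$, the components $H$ of $G[U\cup Y]$ are independent. Hence $\mu[\Ent_{U\cup Y}f]\le\sum_H\mu[\Ent_Hf]$. Suppose that $H$ contains $j$ vertices of $Y$, so that $|H|\le2(j+1)DN$, and let $z$ be one of them. By \eqref{avail} and \eqref{overlap}, the laws of the colors of $H-z$ given two different values of $\sigma_z$ have overlap at least $\beta$. We apply Lemma \ref{two} to these $j$ vertices in turn. Once they are all pinned the clusters are independent, and so
$$
\mu[\Var_Hg]\le(2/\beta)^j\sum_{B\subset H}\mu[\Var_Bg],
$$
where the sum is over blocks. With $g=\sqrt f$, \eqref{entvar} yields
$$
\mu[\Ent_Hf]\le CN(j+1)(2/\beta)^j\sum_{B\subset H}\mu[\Ent_Bf].
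$$

Declare two vertices of $S$ adjacent if they are neighbors in $G$, or if both have a neighbor in the same cluster. This graph has degrees at most $N'$. Fix a block $B$. If $B\subset H$, then $H\cap Y$ is either empty, or connected in this graph and contains one of at most $N'$ vertices determined by $B$. There are at most $(eN')^j$ such sets of size $j$, and each lies in $Y$ with probability at most $(2\theta)^j$. So $B$ lies in a component with $j$ vertices of $Y$ with probability at most $(\beta/4)^j$. Since $\sum_j(j+1)2^{-j}<\infty$, inserting these bounds in \eqref{ubf} proves the theorem. \qed

\section{Relaxation inside a block}

Here we prove Theorem \ref{t2}. It is trivial for singletons. For a weighted subgraph $H$, let $\tau(H)$ be the smallest $\tau\ge1$ such that $\Var f\le\tau\sum_{v\in H}E\Var_vf$ for all $f$, under the measure of $H$. We have to bound $\tau(H)$ when $H$ is a cluster with clean weights.

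\subsection{Splitting at a vertex}
A \emph{piece} is a connected induced subgraph of a cluster, weighted so as to have at most $5$ defects, and at most $2$ if it contains a cycle. The \emph{branches} of a piece $H$ at a vertex $x$ are the components of $H-x$. A branch is \emph{simple} if it is a tree joined to $x$ by a single edge. At most one branch is not simple, and it is joined to $x$ by at most two edges.

\begin{lemma}\label{branch}
Let $\mathcal A$ be a family of branches joined to $x$ by $k$ edges in all, and let $a\neq b$. Forbid the color $a$ at the neighbors of $x$ in $\mathcal A$, and let $\pi$ be the probability that none of these neighbors has color $b$. Then
$$
C^{-1}e^{-\kappa k}\le\pi\le Ce^{-\kappa k}.
$$
\end{lemma}

\begin{proof}
The probability $\pi$ is a product over the branches. By part (i) of Theorem \ref{t4}, every factor lies in $[1-2p_*,1]$. This suffices if $x$ is low.

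If $x$ is high, then $x\in Z$. All but at most $6$ branches are simple and without defects. Together with $x$, given the weight $w_x\equiv1$, they form a clean tree rooted at $x$. The factor of such a branch, with root $i$, is
$$
\frac{1-p_i(a)-p_i(b)}{1-p_i(a)}=\frac{q-2}{q-1}\exp\Big(O\big(\max_c|p_i(c)-1/q|\big)\Big).
$$
Part (ii) of Theorem \ref{t4} shows that the sum of the error terms is bounded.
\end{proof}

For a family $\mathcal A$ of branches, let $\tau_{\mathcal A}$ be the largest value of $\tau$ on a branch of $\mathcal A$ after one color has been forbidden at the neighbors of $x$. We set $\tau_\emptyset:=1$. The point of the next lemma is that the full degree of $x$ multiplies only one of the two terms.

\begin{lemma}\label{split}
Divide the branches at $x$ into two families $\mathcal A$ and $\mathcal B$, and let $k$ be the number of edges from $x$ to $\mathcal A$. Then
$$
\tau(H)\le C\max\big\{e^{\kappa k}\tau_{\mathcal A},\ e^{\kappa\deg x}\tau_{\mathcal B}\big\}.
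$$
\end{lemma}

\begin{proof}
The law of the colors on $\mathcal A$, given all other colors, depends only on $\sigma_x$. By \eqref{overlap} and Lemma \ref{branch}, any two of these laws have overlap at least $C^{-1}e^{-\kappa k}$. Hence, by Lemma \ref{two},
$$
\Var f\le Ce^{\kappa k}\big(E\Var_{\mathcal A}f+E\Var_{\{x\}\cup\mathcal B}f\big).
$$
Fixing the colors on $\mathcal A$ may restrict the color of $x$, but it does not change the laws on $\mathcal B$ given $\sigma_x$. The same argument therefore gives
$$
E\Var_{\{x\}\cup\mathcal B}f\le Ce^{\kappa(\deg x-k)}\big(E\Var_xf+E\Var_{\mathcal B}f\big).
$$
The branches are independent given $\sigma_x$, so that $E\Var_{\mathcal A}f\le\tau_{\mathcal A}\sum_{v\in\mathcal A}E\Var_vf$, and similarly for $\mathcal B$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\emph{Step 1.} We decompose a piece recursively, by conditioning on the color of a vertex and passing to its branches. If the piece has a cycle, we first split at a vertex of the cycle. This leaves trees with at most $4$ defects. In a tree we alternate between two choices. The first is a vertex each of whose branches contains at most half of the defects. The second is a vertex each of whose branches contains at most half of the vertices.

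Starting from at most $5$ defects, the first choice leaves at most $3$ in each branch, and the second then leaves at most $4$. So all the graphs obtained are pieces. Single vertices are reached after at most $m:=2\log_2N+3\le CL$ rounds. Lemma \ref{split} with $\mathcal A=\emptyset$ now gives
\begin{equation}\label{crude}
\tau(H)\le(Ce^{\kappa s})^m\quad\text{for every piece whose degrees are at most }s .
\end{equation}

\smallskip\noindent\emph{Step 2.} By part (ii) of Proposition \ref{clus}, a cluster has at most $\sqrt\Delta-1$ vertices of degree larger than $\Delta^{0.6}$. Indeed, $k\le\log^2n$ such vertices lie in a subtree with at most $k$ leaves, so that $k\Delta^{0.6}\le K(\log n+kL)$.

Let $H$ be a piece whose degrees are at most $s$. We run the decomposition of Step 1, and at each splitting let $\mathcal A$ consist of the branches containing a vertex of degree larger than $\Delta^{0.6}$. At most $\sqrt\Delta$ edges lead to $\mathcal A$, and \eqref{crude} bounds $\tau_{\mathcal B}$. By Lemma \ref{split} and induction on the number of rounds,
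\begin{equation}\label{medium}
\tau(H)\le\big(Ce^{\kappa\sqrt\Delta}\big)^m\,e^{\kappa s}\,\big(Ce^{\kappa\Delta^{0.6}}\big)^m\le\exp\big(\kappa s+\Delta^{0.7}\big).
\end{equation}
This proves the theorem for the clusters whose degrees are at most $0.9\Delta$.

\smallskip\noindent\emph{Step 3.} Let $H$ be a clean cluster containing a vertex $x$ of degree larger than $0.9\Delta$. By part (ii) of Lemma \ref{rg}, all its other vertices have degree at most $\Delta/2$. Let $\mathcal B$ consist of the simple branches at $x$ in which every path starting from the neighbor of $x$ has total degree at most $8KL$. Let $\mathcal A$ consist of the other branches.

At most $\Delta/4$ edges lead from $x$ to $\mathcal A$. Otherwise, $\mathcal A$ would contain $k:=\lceil\Delta/5\rceil$ simple branches. Taking in each a path of total degree larger than $8KL$, we would obtain a subtree with $k$ leaves and total degree larger than $8KkL$. Since $\log n\le6kL$, this contradicts part (ii) of Proposition \ref{clus}.

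By \eqref{medium}, $\tau_{\mathcal A}\le\exp(\kappa\Delta/2+\Delta^{0.7})$. We split a branch of $\mathcal B$ at its root, then at the children of the root, and so on. Each piece obtained has at most one defect. By Lemma \ref{split}, $\tau_{\mathcal B}$ is at most the largest product of $Ce^{\kappa\deg v}$ along a path from the root. Such a path has total degree, and hence length, at most $8KL$, so $\tau_{\mathcal B}\le(\log n)^C$. A last application of Lemma \ref{split} gives
$$
\tau(H)\le C\max\big\{e^{3\kappa\Delta/4+\Delta^{0.7}},\ e^{\kappa\Delta}(\log n)^C\big\}\le e^{\kappa\Delta}(\log n)^C.\qquad\qed
$$

\section{Order of the mixing time}

We now prove Theorem \ref{t3}. The transition matrix is an average of orthogonal projections, so its spectrum is non-negative. By \cite[Theorem 12.5]{LP}, $t_{\rm mix}\ge(t_{\rm rel}-1)\log2$. It is therefore enough to bound $t_{\rm mix}$ from above and $t_{\rm rel}$ from below.

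\subsection{Upper bound}
We apply Theorem \ref{t2} to $\sqrt f$, and use \eqref{entvar} on both sides. Together with Theorem \ref{t1}, this gives
\begin{equation}\label{at}
\Ent f\le M\sum_v\mu[\Ent_vf],\qquad M:=e^{\kappa\Delta}(\log n)^C .
\end{equation}
If $f$ is the indicator of a communicating class, the right-hand side vanishes. So the dynamics is irreducible. Let $P$ be its transition matrix. By convexity, the chain rule and \eqref{at},
$$
\Ent(Pf)\le\Ent f-\frac1n\sum_v\mu[\Ent_vf]\le\Big(1-\frac1{nM}\Big)\Ent f .
$$
The initial relative entropy is at most $n\log q$. By Pinsker's inequality, $t_{\rm mix}\le\lceil nM\log(8n\log q)\rceil$.

\subsection{Lower bound}
Let $x$ have degree $\Delta$, and let $g$ be the indicator of $\{\sigma_x=1\}$. By the symmetry between colors, $\Var g=(q-1)/q^2$. The Dirichlet form of $g$ is $\mu[\Var_xg]/n$, and $\Var_xg=0$ unless some color other than $\sigma_x$ is absent from the neighborhood of $x$. Condition on $\sigma_x$ and on the colors of $S$. The cluster of $x$ contains all its neighbors, so Lemma \ref{branch} applies with $k=\Delta$. It shows that this event has probability at most $Ce^{-\kappa\Delta}$. Hence $t_{\rm rel}\ge ne^{\kappa\Delta}/C$.

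This proves Theorem \ref{t3}. Corollary \ref{c1} follows from part (i) of Lemma \ref{rg}. \qed

\appendix
\section{Functional inequalities}

We gather here the general facts used above. All spaces are finite.

\subsection{Two blocks}
The \emph{overlap} of two probability measures is one minus their total variation distance. If they are uniform on their supports, or more generally are obtained by conditioning one measure $Q$ on events $E_1$ and $E_2$, then their overlap is
\begin{equation}\label{overlap}
\frac{Q(E_1\cap E_2)}{\max\{Q(E_1),Q(E_2)\}}=\min\{Q(E_1|E_2),Q(E_2|E_1)\}.
\end{equation}

\begin{lemma}\label{two}
Suppose that any two of the conditional laws of $X$ given $Y=y$ have overlap at least $\beta>0$. Then every function $f$ of $(X,Y)$ satisfies
$$
\Var f\le\frac2\beta\big(E\Var(f|X)+E\Var(f|Y)\big).
$$
\end{lemma}

\begin{proof}
Let $\Pi_X,\Pi_Y$ be the conditional expectations, acting on centered functions. On functions of $Y$, the operator $\Pi_Y\Pi_X\Pi_Y$ is a reversible Markov kernel whose rows have overlap at least $\beta$. Its norm on centered functions is therefore at most $1-\beta$. For orthogonal projections, $\|\Pi_X+\Pi_Y\|\le1+\|\Pi_X\Pi_Y\|$, and here the right-hand side is at most $1+\sqrt{1-\beta}\le2-\beta/2$. Thus $\langle f,(2-\Pi_X-\Pi_Y)f\rangle\ge\frac\beta2\|f\|^2$ for centered $f$, which is the claim.
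\end{proof}

\subsection{Entropy and variance}
For a probability measure whose smallest positive atom is $\pi_*$, and $f\ge0$,
\begin{equation}\label{entvar}
\Var\sqrt f\le\Ent f\le\Big(2+\log\frac1{\pi_*}\Big)\Var\sqrt f .
\end{equation}
The first inequality follows from Jensen's inequality, and the second from \cite[Theorem A.1]{DSC}. We use \eqref{entvar} for uniform measures on the colorings of a set $A$, where $\log(1/\pi_*)\le|A|\log q$.

\subsection{Spectral independence}
Let $\nu$ be a probability measure on $[q]^S$ whose support is connected by single-site changes under every pinning of positive probability. It is \emph{$b$-marginally bounded} if, under every such pinning, all non-zero one-site marginal probabilities are at least $b$. The influence matrix under a pinning $\omega$ is indexed by the pairs $(u,i)$ with $u$ unpinned and $\nu^\omega(\sigma_u=i)>0$. Its entries are $\nu^\omega(\sigma_v=j\,|\,\sigma_u=i)-\nu^\omega(\sigma_v=j)$ for $v\ne u$, and zero for $v=u$. The measure is \emph{$\eta$-spectrally independent} if all these matrices have largest eigenvalue at most $\eta$. The following is the uniform block factorization of Chen, Liu and Vigoda \cite[Lemma 2.5]{CLV}.

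\begin{theorem}\label{clv}
Let $\nu$ be $b$-marginally bounded and $\eta$-spectrally independent. Let $\theta\in(0,1)$, and assume that $|S|\ge\frac2\theta(\frac{4\eta}{b^2}+1)$. If $Y$ is a uniform subset of $S$ of size $\lceil\theta|S|\rceil$, then for all $f\ge0$
$$
\Ent_\nu f\le\Big(\frac2\theta\Big)^{4\eta/b^2+2}E_Y\,\nu[\Ent_Yf].
$$
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Bol} B. Bollob\'as. \emph{Random Graphs}. Second edition, Cambridge University Press, 2001.

\bibitem{CLMM} Z. Chen, K. Liu, N. Mani and A. Moitra. Strong spatial mixing for colorings on trees and its algorithmic applications. FOCS 2023. arXiv:2304.01954.

\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. STOC 2021. arXiv:2011.02075.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996), 695--750.

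\bibitem{DFFV} M. Dyer, A. Flaxman, A. Frieze and E. Vigoda. Randomly coloring sparse random graphs with fewer colors than the maximum degree. \emph{Random Structures Algorithms} 29 (2006), 450--465.

\bibitem{E14} C. Efthymiou. MCMC sampling colourings and independent sets of $G(n,d/n)$ near uniqueness threshold. SODA 2014.

\bibitem{EF} C. Efthymiou and W. Feng. On the mixing time of Glauber dynamics for the hard-core and related models on $G(n,d/n)$. ICALP 2023.

\bibitem{EHSV} C. Efthymiou, T. P. Hayes, D. \v Stefankovi\v c and E. Vigoda. Sampling random colorings of sparse random graphs. SODA 2018. arXiv:1707.03796.

\bibitem{GZ} A. Galanis and X. Zhang. Sampling colourings of $G(n,d/n)$ down to non-reconstruction. arXiv:2611.40185.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.

\bibitem{LY} Z. Li and K. Yang. Rapid mixing for sampling colorings of random graphs up to tree uniqueness threshold. arXiv:2610.25391.

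\bibitem{LM} B. Lucier and M. Molloy. The Glauber dynamics for colorings of bounded degree trees. \emph{SIAM J. Discrete Math.} 25 (2011), 827--853.

\bibitem{MS10} E. Mossel and A. Sly. Gibbs rapidly samples colorings of $G(n,d/n)$. \emph{Probab. Theory Related Fields} 148 (2010), 37--69.

\bibitem{MS13} E. Mossel and A. Sly. Exact thresholds for Ising--Gibbs samplers on general graphs. \emph{Ann. Probab.} 41 (2013), 294--328.

\bibitem{Sch} L. Schiller. Glauber dynamics for antiferromagnetic spin systems on $G(n,d/n)$: rapid mixing up to uniqueness for colorings and beyond uniqueness for Potts and hard-core. arXiv:2611.12444.

\end{thebibliography}

\end{document}
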